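\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\begin{center}
{\LARGE\bf Sensitivity to $\theta_{13}$ of a resonant neutrino beam\\[2mm]
to Gran Sasso}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show how an accelerator beam can measure $\sin^22\theta_{13}$ to better than
1\%. At 7350~km from a muon storage ring, close to the Fermilab to Gran Sasso
distance, the matter resonance removes up to 72\% of the $\nu_e$. At the same
energies the $\bar\nu_\mu$ of the same beam pass through a survival maximum and
fix the normalisation. We construct a combination of five event counts from which
the normalisation, the mean density, and the $\nu_e$ energy scale and resolution
cancel at first order. It depends only weakly on $\theta_{23}$, $\delta$ and the
shape of the density profile. For normal ordering, a 100~kton detector and
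$10^{22}$ decays of 10~GeV muons, an analytic forecast gives a relative error of
0.9\%, including the residual systematic errors that we specify. Four times this
exposure gives 0.64\%. These errors are about three and four times smaller than
those of the present world average and of the best accelerator projection known
to us.
\end{abstract}

\section{Introduction}
\label{introduction}

The angle $\theta_{13}$ fixes the electron content of the third mass eigenstate.
In the standard parametrisation the first row of the mixing matrix is
\begin{equation}
(U_{e1},U_{e2},U_{e3})=(c_{12}c_{13},\;s_{12}c_{13},\;s_{13}e^{-i\delta}),
\end{equation}
where $s_{ij}$ and $c_{ij}$ are the sine and cosine of $\theta_{ij}$. We write
$S=\sin^22\theta_{13}$ throughout.

In 2002 Komatsu, Migliozzi and Terranova~\cite{kmt} found that ICARUS and OPERA,
in the CERN to Gran Sasso beam (CNGS), could reach $S<0.03$ at 90\% C.L., five
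times below the reactor limit of the time. The final OPERA limit was
$S<0.43$~\cite{opera}, and the precise measurement came from reactors. Daya Bay
finds $S=0.0833$ with a relative error of 2.6\%~\cite{dayabay}, and the global
fit has an error of 2.5\%~\cite{nufit}. No running or approved experiment is
expected to do better~\cite{hostert}.

Most proposals to go further also use reactors. A movable reactor near JUNO would
reach 2.5\% in about three years~\cite{hostert}. Zhang and Cao~\cite{zhangcao}
find that a dedicated detector crosses the 1\% level at 150~kton\,GW\,yr, with
the knowledge of the reactor spectrum as the bottleneck. The SuperChooz project
has announced the goal of improving the present error by up to an order of
magnitude~\cite{superchooz}. These experiments measure a small deficit, so that
in a rate measurement a normalisation error is multiplied by at least
$(1-S)/S\simeq11$.

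Accelerator projections are weaker. The appearance rate measures mainly
$s_{23}^2S$, and it also depends on $\delta$ and on the matter density. In the
comparison of superbeams, beta beams and neutrino factories by Coloma et
al.~\cite{coloma}, the smallest error on $\theta_{13}$ is 1.4\%, or about 2.7\%
on $S$.

The work closest to ours is that of Agarwalla, Choubey, Goswami and
Raychaudhuri~\cite{agarwalla}. They proposed to use $\nu_e$ survival at the
matter resonance~\cite{msw}, where the deficit is large and is free of
$\theta_{23}$ and $\delta$. They computed the reach of a beta beam for a non-zero
$\theta_{13}$ and for the mass ordering, with flux and detector errors of 2\%
each. We take the choice of channel from them. We also use three other known
ideas: the ``magic'' baseline, at which the leading $\delta$ terms
vanish~\cite{magic}; the measurement of the density by the beam
itself~\cite{golden}; and the cancellation of errors between channels and
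detectors~\cite{syst}. The precision of the appearance channel at the magic
baseline was studied in Ref.~\cite{gandhi}.

The resonance alone does not give a precise measurement. As we shall see, errors
of 2\% on the normalisation and on the density shift a rate determination of $S$
by 2.6\% and 1.6\%. Our contribution is a way to remove both errors, together
with those on the energy response, using the far detector data. All numbers below
follow from closed formulae and twelve-term sums whose terms are tabulated. No
simulation is used.

Section~\ref{program} describes the beam, the detectors and the oscillation
probabilities. Section~\ref{sensi} constructs the estimator and evaluates its
errors. Section~\ref{conclu} concludes.

\section{The experimental programme}
\label{program}

\subsection{The neutrino beam}

We consider unpolarised $\mu^+$ of energy $E_\mu=10$~GeV, as in the low energy
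neutrino factory of Ref.~\cite{coloma}, and a baseline $L=7350$~km. With
$x=E/E_\mu$ and $\gamma=E_\mu/m_\mu$, the forward fluxes per decay
are~\cite{geer}
\begin{equation}
\frac{d\phi_{\nu_e}}{dx}=\frac{\gamma^2}{\pi L^2}\,12x^2(1-x),\qquad
\frac{d\phi_{\bar\nu_\mu}}{dx}=\frac{\gamma^2}{\pi L^2}\,2x^2(3-2x),
\end{equation}
where $\gamma^2/\pi L^2=5.28\times10^{-15}$~cm$^{-2}$. We take the
charged-current (CC) cross section per nucleon to be
$0.67\times10^{-38}(E/{\rm GeV})$~cm$^2$ for neutrinos and half of this for
antineutrinos. The selection efficiency is taken to be 90\%.

Let the exposure $X$ be the fiducial mass in kton times the number of useful
decays. Without oscillations the number of selected $\nu_e$ events is
\begin{equation}
N=0.9\,(5.28\times10^{-15})(4.02\times10^{-38})(6.02\times10^{32})\,X
 =1.15\times10^5\,\frac{X}{10^{24}} .
\end{equation}
In units of $N$ the unoscillated $\nu_e$ and $\bar\nu_\mu$ event spectra are
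\begin{equation}
f(x)=20x^3(1-x),\qquad g(x)=\tfrac53x^3(3-2x).
\label{spectra}
\end{equation}
Our nominal exposure is $X=10^{24}$, that is 100~kton and ten years at $10^{21}$
useful $\mu^+$ decays per year.

\subsection{The detectors}
\label{detectors}

The far detector must identify electrons and measure the muon charge. A
magnetised liquid argon chamber is an example. The electron charge is not needed,
and a muon charge confusion of $10^{-3}$ is tolerable.

We take $\ln(E_{\rm rec}/E)$ to be Gaussian with mean $\eta$ and width $\sigma$,
with nominal values $\eta=0$ and $\sigma=0.10$. For comparison, total charge
calorimetry in argon gives 12\% at 3~GeV~\cite{friedland}, and our signal lies
near 7~GeV.

As usual~\cite{syst}, a near detector of the same technology measures the product
of flux, cross section and efficiency for each flavour. The far rates are then
predicted up to a common factor $n$, which contains the fiducial mass. We put no
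prior on $n$, on the mean density, or on the values of $\eta$ and $\sigma$ for
the electron sample. Further differences between the two detectors are treated in
Section~\ref{residual}.

\subsection{The oscillation probabilities}
\label{prob}

We assume normal ordering, with $S=0.085$,
$\Delta m^2_{ee}\equiv\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}
=2.5\times10^{-3}$~eV$^2$, $\alpha\equiv\Delta m^2_{21}/\Delta m^2_{ee}=0.030$,
$s_{12}^2=0.307$ and $\theta_{23}=45^\circ$. With the matter potential
$V=\sqrt2G_FN_e$, define
\begin{equation}
\Delta=\frac{\Delta m^2_{ee}L}{4E}=\frac{23.28~{\rm GeV}}{E},\quad
a=\frac{VL}{2},\quad c=\sqrt{1-S},\quad u=a-c\Delta,\quad
\varphi=\sqrt S\,\Delta .
\end{equation}

\paragraph{Reduction to two levels.}
We split the Hamiltonian as in Ref.~\cite{mp}. Absorb $\delta$ in the phase of
$|3\rangle$ and put $|p\rangle=c_{12}|1\rangle+s_{12}|2\rangle$ and
$|y\rangle=-s_{12}|1\rangle+c_{12}|2\rangle$. Then
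$|e\rangle=c_{13}|p\rangle+s_{13}|3\rangle$, and up to a multiple of the identity
\begin{equation}
LH=2a|e\rangle\langle e|+2\Delta|3\rangle\langle3|
+2\alpha\Delta\cos2\theta_{12}|y\rangle\langle y|
+\beta\big(|p\rangle\langle y|+|y\rangle\langle p|\big),
\label{ham}
\end{equation}
where $\beta=\alpha\Delta\sin2\theta_{12}=0.028\,\Delta$. Here $a$ may vary along
the path. Neither $\theta_{23}$ nor $\delta$ appears, which gives the known
independence of $P_{ee}$ from both.

Let $P$ be the value of $P_{ee}$ when the last term of Eq.~(\ref{ham}) is
dropped. For every density profile,
\begin{equation}
|P_{ee}-P|\le\beta^2,\qquad
\left|\partial P_{ee}/\partial\ln\beta\right|\le2\beta^2 .
\label{solar}
\end{equation}
To prove this, multiply the last term by $\lambda$ and call the survival
amplitude $A(\lambda)$. The substitution $|y\rangle\to-|y\rangle$ shows that $A$
is even, so $A'(0)=0$. The second derivative is twice an ordered double integral
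of two insertions of norm $\beta$ between unitary operators, so
$|A''|\le\beta^2$. Hence $|A'(1)|\le\beta^2$ and $|A(1)-A(0)|\le\beta^2/2$.
Equation~(\ref{solar}) follows because $|A|\le1$.

At the resonance $\beta^2<0.01$. A real analysis would include this known
correction. For a forecast of the errors it is enough to use $P$.

\paragraph{Electron neutrinos.}
Let $|q\rangle=c_{13}|3\rangle-s_{13}|p\rangle$. In the basis
$(|e\rangle,|q\rangle)$ the remaining Hamiltonian is
$LH=a+\Delta+u\sigma_3+\varphi\sigma_1$, with Pauli matrices $\sigma_{1,3}$. For
constant density,
\begin{equation}
P=1-Q,\qquad Q=\varphi^2\,\frac{\sin^2\Omega}{\Omega^2},\qquad
\Omega^2=u^2+\varphi^2=a^2-2ac\Delta+\Delta^2 .
\label{pee}
\end{equation}
Put $G=Q(1-\Omega\cot\Omega)/\Omega^2$, which is $\partial P/\partial\Omega^2$ at
fixed $\varphi$. The derivatives of $P$ with respect to $\ln S$, $\ln a$ and
$\ln\Delta m^2_{ee}$ are
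\begin{equation}
P_S=-Q+\frac{aS\Delta}{c}\,G,\qquad P_a=2auG,\qquad
P_m=-2Q\,\Omega\cot\Omega-P_a .
\label{derivs}
\end{equation}

In the PREM model~\cite{prem} the central 63.3\% of the path lies in the lower
mantle, with mean density 4.58~g/cm$^3$. The two outer parts have mean density
3.61~g/cm$^3$. For an electron fraction of 0.495 these densities give $a=3.22$
and $a=2.54$. Section~\ref{profile} shows that near the resonance the density at
the fraction $\xi$ of the path enters with a weight close to $6\xi(1-\xi)$. We
use the corresponding mean, $a=3.10$, as the reference value.

\paragraph{Muon antineutrinos.}
Up to phases, $|\mu\rangle=c_{23}|y\rangle+s_{23}|q\rangle$. For antineutrinos
$a\to-a$, and we call the resulting quantities in Eq.~(\ref{pee}) $\bar\Omega$
and $\bar Q$. There is no resonance, and $\bar Q<0.04$ in our energy range. The
$q\to q$ amplitude is
\[
e^{-i(\Delta-a)}\Big(\cos\bar\Omega-i\,\frac{a+c\Delta}{\bar\Omega}
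\sin\bar\Omega\Big)\simeq(1-\bar Q/2)\,e^{-i(\Delta-a+\bar\Omega)},
\]
and the $y\to y$ amplitude is $e^{-2i\alpha\Delta\cos2\theta_{12}}$. The survival
probability is therefore
\begin{equation}
\bar P\simeq1-s_{23}^2\bar Q-\sin^22\theta_{23}\Big(1-\frac{\bar Q}2\Big)
\sin^2\chi,\qquad
\chi\simeq\Delta\Big[1-\alpha\cos2\theta_{12}-\frac{s_{13}^2a}{a+\Delta}\Big].
\label{pmm}
\end{equation}

The baseline has been chosen so that $a\simeq\pi$. The $\nu_e$ resonance, $u=0$,
then falls at $\chi\simeq\pi$, where $\bar P\simeq1$. The beam thus carries an
almost unoscillated reference sample at the energy of the signal.

\section{Sensitivity to $\theta_{13}$}
\label{sensi}

\subsection{Event selection}
\label{selection}

Let $E_m=E_\mu e^{-m/10}$. We use five counts, all in units of $N$:
\begin{itemize}
\item $C_2$, $C_5$, $C_6$ and $C_9$, the numbers of electron-like events with
$E_{\rm rec}$ above $E_2=8.19$, $E_5=6.07$, $E_6=5.49$ and $E_9=4.07$~GeV;
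\item $C_\mu$, the number of $\mu^+$ events above $E_7=4.97$~GeV. This threshold
is close to a zero of $\bar P$, so $C_\mu$ depends little on the energy response.
\end{itemize}

To evaluate them we divide $t=\ln x$ into cells of width 0.1 with centres
$t_j=-(j-\frac12)/10$. We integrate the spectra (\ref{spectra}) exactly over each
cell, obtaining $f_j$ and $g_j$, and take all other factors at the centre. The
rms width of a cell, 0.03, is small compared with $\sigma$. With $\Phi$ the
normal distribution function,
\begin{equation}
C_m=n\sum_jf_jP_j\,\Phi(z_{mj}),\qquad
z_{mj}=\frac{t_j+\eta+m/10}{\sigma}.
\label{counts}
\end{equation}
The count $C_\mu$ has the same form, with $g_j\bar P_j$, $m=7$ and its own $\eta$
and $\sigma$. At the nominal point $z_{mj}=m-j+\frac12$, so one needs only
$\Phi=0.6915$, 0.9332, 0.9938, 0.9998 at
$z=\frac12,\frac32,\frac52,\frac72$. The derivatives with respect to $\eta$ and
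$\ln\sigma$ follow on replacing $\Phi(z)$ by $\Phi'(z)/\sigma$ and by
$-z\Phi'(z)$. Table~\ref{tab:cells} lists the terms and Table~\ref{tab:resp} the
sums.

\begin{table}[htbp]
\small
\begin{center}
\caption{\small Terms of the sums, from Eqs.~(\ref{spectra}) and
(\ref{pee})--(\ref{pmm}). The last two columns are defined in
Section~\ref{profile}.}
\label{tab:cells}
\vspace{2mm}
\begin{tabular}{|r|c|r|c|r|r|r|r|c|r|r|}
\hline
$j$ & $E$/GeV & $10^3f_j$ & $P$ & $P_S$ & $P_a$ & $P_m$ & $10^3g_j$ & $\bar P$
& $W$ & $10^3\delta P$\\
\hline
1 & 9.51 & 74.5 & 0.650 & $-0.265$ & $0.593$ & $-1.019$ & 149.8 & 0.531 & $0.421$ & $1.47$\\
2 & 8.61 & 150.4 & 0.541 & $-0.337$ & $0.517$ & $-1.147$ & 117.1 & 0.769 & $0.523$ & $1.47$\\
3 & 7.79 & 161.7 & 0.426 & $-0.407$ & $0.302$ & $-1.119$ & 88.7 & 0.952 & $0.681$ & $1.45$\\
4 & 7.05 & 145.3 & 0.327 & $-0.455$ & $-0.089$ & $-0.811$ & 65.6 & 0.992 & $0.756$ & $1.21$\\
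5 & 6.38 & 119.8 & 0.277 & $-0.457$ & $-0.644$ & $-0.121$ & 47.7 & 0.824 & $0.654$ & $0.21$\\
6 & 5.77 & 93.9 & 0.315 & $-0.391$ & $-1.250$ & $0.919$ & 34.2 & 0.474 & $0.363$ & $-2.35$\\
7 & 5.22 & 71.2 & 0.463 & $-0.254$ & $-1.668$ & $2.001$ & 24.3 & 0.113 & $0.033$ & $-6.96$\\
8 & 4.72 & 52.7 & 0.695 & $-0.088$ & $-1.600$ & $2.484$ & 17.1 & 0.014 & $-0.130$ & $-12.1$\\
9 & 4.27 & 38.4 & 0.917 & $0.021$ & $-0.911$ & $1.715$ & 12.0 & 0.341 & $-0.125$ & $-12.5$\\
10 & 3.87 & 27.6 & 0.999 & $-0.007$ & $0.067$ & $-0.151$ & 8.3 & 0.861 & $-0.058$ & $0.5$\\
11 & 3.50 & 19.6 & 0.903 & $-0.145$ & $0.536$ & $-1.493$ & 5.8 & 0.940 & $-0.012$ & $28$\\
12 & 3.17 & 13.8 & 0.783 & $-0.218$ & $0.017$ & $-0.478$ & 4.0 & 0.346 & $-0.001$ & $52$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[htbp]
\small
\begin{center}
\caption{\small The five counts, their derivatives and their backgrounds, in
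units of $10^{-3}N$.}
\label{tab:resp}
\vspace{2mm}
\begin{tabular}{|l|r|r|r|r|r|}
\hline
 & $C_2$ & $C_5$ & $C_6$ & $C_9$ & $C_\mu$\\
\hline
signal, equal to $\partial/\partial\ln n$ & 126.1 & 277.1 & 310.1 & 409.9 & 375.4\\
$\partial/\partial\ln S$ & $-78.6$ & $-248.0$ & $-284.3$ & $-315.8$ & $-6.5$\\
$\partial/\partial\ln a$ & 108.7 & 60.4 & $-37.7$ & $-256.2$ & 2\\
$\partial/\partial\eta$ (electrons) & 659.4 & 344.5 & 325.6 & 299.1 & 0\\
$\partial/\partial\ln\sigma$ (electrons) & $-0.8$ & $-5.0$ & 0.6 & $-6.1$ & 0\\
\hline
$\partial/\partial\ln\Delta m^2_{ee}$ & $-254$ & $-511$ & $-447$ & $-169$ & 402\\
$\partial/\partial\sin^22\theta_{23}$ & 0 & 0 & 0 & 0 & $-147$\\
$\partial/\partial\eta$ (muons) & 0 & 0 & 0 & 0 & 46\\
$\partial/\partial\ln\sigma$ (muons) & 0 & 0 & 0 & 0 & $-4.4$\\
\hline
$\tau\to e$ and $\tau^+\to\mu^+$ & 0.83 & 3.46 & 4.44 & 7.21 & 2.73\\
$\bar\nu_\mu\to\bar\nu_e$ & 0.82 & 1.16 & 1.37 & 2.01 & --\\
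neutral currents & 0.15 & 0.87 & 1.17 & 2.07 & --\\
\hline
\end{tabular}
\end{center}
\end{table}

The backgrounds in Table~\ref{tab:resp} are modelled as follows.
\begin{itemize}
\item Leptonic $\tau$ decays have the rate
$0.178\,r(E)\,(\frac12fQ+g\sin^2\chi)$. Only the second term contributes to
$C_\mu$. The factor $r=0.055\,(E/{\rm GeV}-3.5)$ is a linear approximation to the
threshold suppression of the $\nu_\tau$ cross section~\cite{kretzer}.
\item The transition $\bar\nu_\mu\to\bar\nu_e$ has the rate $\frac12g\bar Q$.
\item Neutral currents have the rate $0.31f+0.38g$. We assume that 1\% of them
are classified as electron-like.
\end{itemize}
For $\tau$ decays and neutral currents we take the visible energy to be uniform
between 0 and $E$, so that a fraction $\max(0,1-E_m/E)$ passes the threshold
$E_m$. The backgrounds are below 3\% of each count. We include them in the
variances and in the error budget, and neglect them in the derivatives.

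The column $C_9$ shows why a rate measurement is not enough. Errors on $n$ and
$a$ would enter $S$ with the factors $409.9/315.8=1.3$ and $256.2/315.8=0.8$.

\subsection{Kinematical analysis}
\label{kine}

The first five rows of Table~\ref{tab:resp} relate five counts to five unknowns.
We look for a combination $T=\sum_ik_iC_i$ whose derivatives with respect to
$n$, $a$, $\eta$ and $\sigma$ vanish. These four linear conditions fix $k$ up to
a factor:
\begin{equation}
T=-0.420\,C_2+0.370\,C_5+0.630\,C_6-0.187\,C_9-0.448\,C_\mu .
\label{T}
\end{equation}
Indeed, in units of $10^{-3}$ and up to rounding,
\begin{align*}
\partial T/\partial\ln n&=-53.0+102.5+195.4-76.7-168.2\simeq0,\\
\partial T/\partial\ln a&=-45.7+22.3-23.8+47.9-0.9\simeq0,\\
\partial T/\partial\eta&=-276.9+127.5+205.1-55.9\simeq0,\\
\partial T/\partial\ln\sigma&=0.34-1.85+0.38+1.14\simeq0,\\
\partial T/\partial\ln S&=33.0-91.8-179.1+59.1+2.9\simeq-176 .
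\end{align*}
If $\delta T$ is the observed value of $T$ minus its nominal expectation, the
estimator is
\begin{equation}
\delta\ln S=-\delta T/0.176 .
\label{estimator}
\end{equation}

To find its variance we pass to disjoint samples. The four electron intervals, in
order of increasing energy, have the weights $-0.187$, 0.443, 0.813 and 0.393.
With backgrounds they contain 0.1041, 0.0345, 0.1547 and 0.1279 times $N$ events.
The muon sample has the weight $-0.448$ and contains $0.3781\,N$ events. The
samples are independent Poisson variables, so
\begin{equation}
N\,{\rm Var}\,T=0.0036+0.0068+0.1023+0.0198+0.0759=0.208 .
\end{equation}
The statistical error is therefore
\begin{equation}
\Big(\frac{\delta S}{S}\Big)_{\rm stat}=\frac{\sqrt{0.208}}{0.176\,\sqrt N}
=0.77\%\,\sqrt{\frac{10^{24}}{X}} .
\label{stat}
\end{equation}
This error already includes the cost of leaving the four nuisance parameters
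free.

\begin{table}[htbp]
\small
\begin{center}
\caption{\small Combinations that respond to one parameter and not to the other
four, with the resulting statistical errors at the nominal exposure.}
\label{tab:dual}
\vspace{2mm}
\begin{tabular}{|l|rrrrr|r|c|c|}
\hline
 & $k_2$ & $k_5$ & $k_6$ & $k_9$ & $k_\mu$ & response & $N\,$Var & error\\
\hline
$\ln S$ & $-0.420$ & 0.370 & 0.630 & $-0.187$ & $-0.448$ & $-0.176$ & 0.208 & 0.77\%\\
$\ln a$ & $-0.241$ & 1.255 & 0.080 & $-1$ & 0.181 & 0.303 & 0.164 & 0.39\%\\
$\eta$ & 1 & $-0.558$ & $-0.133$ & 0.311 & $-0.154$ & 0.517 & 0.092 & 0.17\%\\
$\ln\sigma$ & 0.049 & $-0.770$ & 1 & $-0.309$ & 0.063 & 0.0063 & 0.029 & 8\%\\
\hline
\end{tabular}
\end{center}
\end{table}

The same construction isolates $a$, $\eta$ and $\sigma$ (Table~\ref{tab:dual}),
and $C_\mu$ then gives $n$. The system is thus invertible, and in practice one
would linearise about the fitted point. The resolution is the least well
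determined parameter. Replacing $\Phi$ by $(z-z^3)\Phi'$ in Eq.~(\ref{counts})
gives $\partial^2T/\partial(\ln\sigma)^2=-0.009$, so its 8\% error causes a
quadratic shift in $S$ of only 0.02\%.

\subsection{The density profile}
\label{profile}

So far only a uniform change of the density has been removed. We now allow an
arbitrary change $a\to a[1+\epsilon(\xi)]$, with $0\le\xi\le1$.

Up to a phase, the survival amplitude over a fraction $\xi$ of the uniform path
is $A_\xi=\cos\Omega\xi-i(u/\Omega)\sin\Omega\xi$. First order perturbation
theory in $2a\epsilon|e\rangle\langle e|$ gives
\[
\delta P=4a\int_0^1\epsilon(\xi)\,{\rm Im}\big(A_1^*A_{1-\xi}A_\xi\big)\,d\xi .
\]
Since $A_{1-\xi}A_\xi=A_1+(\varphi/\Omega)^2\sin\Omega\xi\,\sin\Omega(1-\xi)$,
this becomes
\begin{equation}
\delta P=\int_0^1\epsilon(\xi)K(\xi)\,d\xi,\qquad
K(\xi)=\frac{4a\varphi^2u\sin\Omega}{\Omega^3}\,
\sin\Omega\xi\,\sin\Omega(1-\xi).
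\label{kernel}
\end{equation}
The cells that carry the signal all have $\Omega\simeq1$. Their kernels therefore
have nearly the same shape, close to $\xi(1-\xi)$, with a sign that changes
across the resonance. Cancelling the integral of the kernel then nearly cancels
it at every point.

To check this, let $W_j=\sum_mk_m\Phi(z_{mj})$ be the mean weight in $T$ of an
electron event from cell $j$ (Table~\ref{tab:cells}). The function
$\sum_jf_jW_jK_j(\xi)$ is smooth and symmetric about $\xi=\frac12$. At
$\xi=\frac12,\frac58,\frac34,\frac78,1$ it equals
\begin{equation}
(1.5,\ 1.4,\ 0.9,\ 0.5,\ 0)\times10^{-3},
\end{equation}
although single terms reach $0.08$. At first order, a density error of any shape
and of size 2\% thus shifts $S$ through the electron counts by about 0.02\% or
less.

The main effect is of second order, and is due to the large density step at the
top of the lower mantle. We compute it without expanding. Label the outer layers
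by 1 and the inner layer by 2, with $a_1=2.54$ and $a_2=3.22$. Put
$\omega_1=0.1835\,\Omega_1$, $\omega_2=0.633\,\Omega_2$ and
$d=(u_1u_2+\varphi^2)/(\Omega_1\Omega_2)$. The product of the three evolution
matrices gives
\begin{equation}
Q=\varphi^2\left[\frac{\sin2\omega_1\cos\omega_2
-d\,(1-\cos2\omega_1)\sin\omega_2}{\Omega_1}
+\frac{\sin\omega_2}{\Omega_2}\right]^2 .
\label{step}
\end{equation}
The last column of Table~\ref{tab:cells} is the resulting change of $P$ with
respect to the uniform model. It gives
$\sum_jf_jW_j\,\delta P_j=0.51\times10^{-3}$. Ignoring the step altogether in the
electron counts would therefore bias $S$ by only $-0.29\%$.

There is a simple check of this number. At the resonance and to lowest order in
$\varphi$,
$Q=\varphi^2|\int e^{i\psi}d\xi|^2\simeq\varphi^2(1-{\rm Var}\,\psi)$, where
$\psi(\xi)=2a\int_{1/2}^\xi\epsilon$. For the step profile
${\rm Var}\,\psi=0.0028$.

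The step is known and would be included in the analysis, so only its uncertainty
matters. Errors of 2\% with opposite signs in the two layers change the step by
17\%. They change the bias by $0.29\%\times(1.17^2-1)=0.11\%$. For antineutrinos,
Eq.~(\ref{step}) changes $\bar Q$ by less than 0.004 in cells 1--6. The step thus
affects $C_\mu$ at the level of 0.2\% or less, and 17\% of this is 0.03\%. We
assign 0.15\% to the profile in total.

\subsection{Residual systematic errors}
\label{residual}

Any other parameter $\kappa$ shifts $\ln S$ by $R\,\delta\kappa$ in magnitude,
where $R=|\partial T/\partial\kappa|/0.176$. Table~\ref{tab:budget} lists these
factors, so the result can be recomputed for other inputs. Most of them follow
directly from Table~\ref{tab:resp}. The inputs and the remaining factors are
obtained as follows.

\begin{itemize}
\item {\it Mass splitting.} JUNO projects an error of about 0.2\% after six years
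and 0.1\% after twenty~\cite{juno}. The second figure is the relevant one on the
time scale of a muon ring. We use 0.12\% for the combination
$\Delta m^2_{ee}L/E_\mu$.

\item {\it Electron to muon ratio.} A near-to-far difference that is not common
to the two flavours is not absorbed by $n$. It has $R=0.168/0.176=0.96$. This
error is absent if, as in Ref.~\cite{syst}, fluxes and cross sections times
efficiencies are fully correlated between the detectors. We allow 0.2\%. An
efficiency tilt linear in $t$ and common to both flavours nearly cancels, because
the weighted means of $t$ are $-0.232$ for electrons and $-0.237$ for muons.

\item {\it Non-linear energy scale.} A term $\eta_1t$ in the electron energy
scale gives
$\partial T/\partial\eta_1=-\sum_mk_m(m/10)\,\partial C_m/\partial\eta=-0.081$.
We allow a difference $\eta_1=0.3\%$ between the detectors.

\item {\it $\theta_{23}$ and $\delta$.} Apart from the backgrounds, they enter
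only $C_\mu$. We assume errors of 0.003 on $\sin^22\theta_{23}$ and 0.02 on
$s_{23}^2$. To second order in $\alpha$ and $s_{13}$, the constant density
formulae of Ref.~\cite{akhmedov} give for the $\delta$-dependent part of $\bar P$
\begin{align*}
-\frac{2\alpha s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta}{\hat A-1}
\Big[&\cos\Delta\,\frac{\sin\hat A\Delta}{\hat A}\,\sin(\hat A-1)\Delta\\
&-\cos2\theta_{23}\sin\Delta\Big(\hat A\sin\Delta
-\frac{\sin\hat A\Delta}{\hat A}\cos(\hat A-1)\Delta\Big)\Big],
\end{align*}
where $\hat A=-a/\Delta$ and $2\alpha s_{13}\sin2\theta_{12}=0.008$. Every term
contains $\sin a$ or $\cos2\theta_{23}$. For $|\sin a|\le0.1$ and
$|\cos2\theta_{23}|\le0.15$, the mean magnitude over the muon sample is at most
about $6\times10^{-4}$, while the mean of $\bar P$ is 0.72. Together with the
term $s_{23}^2\bar Q$, this gives 0.1\% on $C_\mu$ for any $\delta$.

\item {\it Solar parameters.} From Table~\ref{tab:cells},
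$\sum_j|f_jW_j|\beta_j^2=0.004$. By Eq.~(\ref{solar}), an error of 0.4\% on
$\beta$, within the reach of JUNO~\cite{juno}, shifts $S$ by less than 0.02\%.
An error of 1\% on $\alpha\cos2\theta_{12}$ in Eq.~(\ref{pmm}) adds 0.01\%.
\end{itemize}

\begin{table}[htbp]
\small
\begin{center}
\caption{\small Residual systematic errors. The factors $R$ are computed. The
input errors are assumptions or external projections.}
\label{tab:budget}
\vspace{2mm}
\begin{tabular}{|l|c|c|c|}
\hline
Source & $R$ & input error & $\delta S/S$\\
\hline
$\Delta m^2_{ee}L/E_\mu$ & 2.91 & 0.12\% & 0.35\%\\
electron to muon ratio, far over near & 0.96 & 0.2\% & 0.19\%\\
shape of the density profile & Section~\ref{profile} & 2\% per layer & 0.15\%\\
$\tau\to e$; $\tau^+\to\mu^+$ & 0.0135; 0.0069 & 10\% each & 0.15\%\\
non-linear energy scale & 0.46 & 0.3\% & 0.14\%\\
$\sin^22\theta_{23}$ & 0.37 & 0.003 & 0.11\%\\
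$\delta$ and $s_{23}^2$ terms in $C_\mu$ & 0.96 & 0.1\% & 0.10\%\\
$\bar\nu_\mu\to\bar\nu_e$; neutral currents & 0.0032; 0.0035 & 20\% each & 0.09\%\\
muon energy scale; resolution & 0.12; 0.011 & 0.5\%; 5\% & 0.08\%\\
solar parameters & see text & see text & 0.03\%\\
\hline
sum in quadrature & & & 0.51\%\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Results}

Equation~(\ref{stat}) and Table~\ref{tab:budget} give the $1\sigma$ sensitivity
\begin{equation}
\boxed{\;\frac{\delta\sin^22\theta_{13}}{\sin^22\theta_{13}}
=\sqrt{(0.77\%)^2\,\frac{10^{24}}{X}+(0.51\%)^2}\;}
\label{result}
\end{equation}
At the nominal exposure this is 0.92\%. It corresponds to
$\delta S=7.8\times10^{-4}$ and $\delta\theta_{13}=0.04^\circ$. At
$X=4\times10^{24}$ it is 0.64\%. Table~\ref{tab:compare} compares these values
with earlier results.

\begin{table}[htbp]
\small
\begin{center}
\caption{\small Relative $1\sigma$ errors on $\sin^22\theta_{13}$. The CNGS entry
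converts the limit 0.03, set at $\Delta\chi^2=4.6$, to $1\sigma$ in the Gaussian
approximation and divides it by 0.085.}
\label{tab:compare}
\vspace{2mm}
\begin{tabular}{|l|l|c|}
\hline
Experiment & Status & $\delta S/S$\\
\hline
ICARUS and OPERA at CNGS~\cite{kmt} & projected & $\simeq16\%$\\
Neutrino factory, best case of Ref.~\cite{coloma} & projected & $\simeq2.7\%$\\
Daya Bay~\cite{dayabay} & measured & 2.6\%\\
Global fit~\cite{nufit} & measured & 2.5\%\\
Movable reactor at JUNO, three years~\cite{hostert} & projected & 2.5\%\\
Reactor, 150~kton\,GW\,yr~\cite{zhangcao} & projected & $\simeq1\%$\\
\hline
This work, $X=10^{24}$ & projected & 0.92\%\\
This work, $X=2\times10^{24}$ & projected & 0.75\%\\
This work, $X=4\times10^{24}$ & projected & 0.64\%\\
\hline
\end{tabular}
\end{center}
\end{table}

Most of the gain over Ref.~\cite{coloma} does not come from a larger exposure.
The 10~GeV setup of that paper reaches 2.9\% at best. For full conversion it has
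$8.1\times10^5$ selected neutrino events and $5.3\times10^5$ antineutrino events
at 2000~km. Its neutrino run alone corresponds to $X=0.52\times10^{24}$ with our
efficiency, for which Eq.~(\ref{result}) gives 1.2\%. The two forecasts do differ
in the detector and in the external inputs, since the precise JUNO value of
$\Delta m^2_{ee}$ was not assumed there.

The result changes moderately if the two leading inputs are relaxed. With an
error of 0.2\% on $\Delta m^2_{ee}$, the totals at $X=10^{24}$ and
$4\times10^{24}$ become 1.0\% and 0.8\%. The same two values result if instead
the electron to muon ratio is known only to 0.5\%.

\section{Conclusion}
\label{conclu}

Near 7350~km the $\nu_e$ resonance coincides with a maximum of $\bar\nu_\mu$
survival. Five counts from a single stored muon beam then determine
$\sin^22\theta_{13}$ with no prior on the common normalisation, the mean density,
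or the $\nu_e$ energy scale and resolution. The remaining relative normalisation
error enters with a factor 0.96, against at least 11 in a reactor rate
measurement. The projected error is 0.9\% at the nominal exposure and 0.64\% at
four times that exposure. It improves on the measured value and on the
accelerator projections of Ref.~\cite{coloma} by factors of about three and four.
At the larger exposure it is also well below the 1\% benchmark of
Ref.~\cite{zhangcao}. The signal is carried by GeV neutrinos, so it would test
the reactor value, obtained with MeV antineutrinos, with unrelated systematic
errors.

These figures are a forecast for a facility that has not been approved. They
assume normal ordering. For inverted ordering one would store $\mu^-$, and the
error budget would have to be recomputed. The detector response, the background
models and the near-to-far errors are assumptions that a detector study would
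have to confirm. With these inputs the systematic floor is 0.5\%, so we do not
claim to surpass the tenfold improvement that SuperChooz has set as its goal.

\end{document}
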